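\documentclass[a4paper,12pt]{amsart}
\usepackage{times,a4wide,amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\C}{\mathbf{C}}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\RR}{\mathbf{R}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\XX}{\mathcal X}
\newcommand{\VV}{\mathcal V}
\newcommand{\DD}{\mathcal D}
\newcommand{\wh}{\widehat}
\newcommand{\into}{\hookrightarrow}
\newcommand{\tp}[1]{{}^t{#1}}
\DeclareMathOperator{\Corr}{Corr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\pr}{pr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{thm}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{notation*}{Notation}

\begin{document}


\title[Complete intersections and the variable trace]{On Chow groups of complete intersections\\ and the variable trace}
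\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Laterveer, Nagel and Peters extended Voisin's theorem on Chow groups of complete intersections to ambient varieties $M$ which have finite-dimensional motive and satisfy the Lefschetz standard conjecture. We give a short proof of their theorem. It spreads out a single subvariety of $X\times X$, chosen to have nonzero trace on the variable homology of the complete intersection $X$. The proof also shows that the comparison between the Chow groups of $X$ and of $M$ needs neither of the two assumptions on $M$.
\end{abstract}

\keywords{Algebraic cycles, Chow groups, complete intersections, finite-dimensional motives, niveau filtration}
\subjclass{14C15, 14C25, 14C30.}

\maketitle

\section{Introduction}

\subsection{Background}
Let $X$ be a smooth complex projective variety of dimension $d$. The generalized Bloch conjecture predicts that the cycle class map is injective on $A_k(X)$ for $k<c$ as soon as the transcendental cohomology of $X$ is supported in codimension $c$. Since Bloch and Srinivas \cite{BS}, such statements have been approached by decomposing the diagonal of $X$. The hard step is to pass from a decomposition in homology to one modulo rational equivalence.

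Two ways of taking this step concern us here. Kimura's nilpotence theorem \cite{Kim} applies when the motive of $X$ is finite-dimensional. Voisin's method \cite{V0,V1} applies when $X$ moves in a family $\XX\to B$ such that $\XX\times_B\XX$ carries few cycles. She used it for very ample complete intersections in a variety $M$ with trivial Chow groups: if the variable cohomology of the general member is nonzero and parametrized by $c$-dimensional cycles, then $A_k^{\rm hom}(X)=0$ for $k<c$ \cite[Theorem 0.6]{V1}.

Laterveer, Nagel and Peters \cite{LNP} combined the two methods. They ask that $M$ have finite-dimensional motive and satisfy the Lefschetz standard conjecture $B(M)$. Their condition on $X$ is phrased in terms of a modification $\wh N^\bullet$ of Vial's niveau filtration \cite{Vi1}, recalled in Section~\ref{sec:pol}. Under the same assumptions on $M$, Peters \cite{Pe} split the motive of $X$ into a fixed and a variable part.

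\subsection{Set up and results}\label{sec:setup}
Throughout, $M$ is a smooth connected projective variety of dimension $n=d+r$ with $d,r\ge1$, and $E=L_1\oplus\cdots\oplus L_r$ is a sum of very ample line bundles on $M$. Let $B\subset H^0(M,E)$ be the open set of sections whose zero scheme is smooth of dimension $d$. We write $\XX\to B$ for the universal family and $i_b:X_b\into M$ for its members, and often drop the index $b$.

\begin{thm}[=Theorem~\ref{main}]
Let $c\ge1$, and assume that $0\ne H_d^{\rm var}(X_b)\subset\wh N^cH_d(X_b)$ for very general $b\in B$. Let $i:X\into M$ be any member of the family, and let $k<c$ or $k>d-c$.
\begin{enumerate}
\item The map $i_*:A_k(X)\to A_k(M)$ is injective and $i^*:A_{k+r}(M)\to A_k(X)$ is surjective. The same is true for $A^{\rm hom}$ and for $A^{\rm AJ}$.
\item Assume also that $B(M)$ holds and that $h(M)$ is finite-dimensional.
\begin{enumerate}
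\item If $H_j(M)=N^{[j/2]}H_j(M)$ for all $j\le d$, then $A_k^{\rm AJ}(X)=0$.
\item If $H_j(M)=N^{[(j+1)/2]}H_j(M)$ for all $j\le d$, then $A_k^{\rm hom}(X)=0$.
\end{enumerate}
\end{enumerate}
\end{thm}

This is the main theorem of \cite{LNP} (Theorem 5.6 there), except that loc.\ cit.\ assumes $B(M)$ and finite-dimensionality in part (1) as well. Their other main result, on the niveau of the Chow groups, is reproved as Theorem~\ref{niveau}.

\begin{remark*}
As in Voisin's theorem, the condition on variable homology is a condition on the family. In \cite[Theorem 5.6]{LNP} it is written for ``$X$'', but the proof applies it to the members of the family through \cite[Proposition A.2]{LNP}. Neither that proof nor ours covers the case where it is known only for one special member.
\end{remark*}

The proofs in \cite{V1,LNP} begin by decomposing the diagonal in homology. In \cite{LNP} this takes an algebraic projector onto the variable homology, a refined K\"unneth decomposition of $X$, and a relative version of these constructions. The error term is then studied on a blow-up of $\XX\times_B\XX$ and shown to be nilpotent, and special fibres are reached by specialization.

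Our point is that no decomposition in homology is needed. Every codimension-$d$ cycle on $\XX\times_B\XX$ is the sum of a multiple $\lambda\Delta$ of the diagonal and a cycle coming from $M\times M$. So \emph{any} such cycle with small support and $\lambda\ne0$ already decomposes the diagonal modulo rational equivalence. Up to a positive factor, $\lambda$ is the trace of the cycle on variable homology, and the hypothesis provides a cycle whose trace is a sum of squares. Since the trace is linear, one component of this cycle suffices, and we move it to all fibres at once in the Hilbert scheme. This proves (1). Part (2) then follows from one application of Kimura's theorem on $M$.

Several ingredients are borrowed, and we include their short proofs. Spreading out over $B$ and the description of the cycles on $\XX\times_B\XX$ are due to Voisin \cite[Lemma 1.3, Proposition 1.6]{V1}; we use the latter in the stratified form of Fu, Laterveer and Vial \cite{FLV}. A precursor is Chatzistamatiou's work \cite{Cha} on hypersurfaces of very small degree, where the cycle is built from linear subspaces. The positivity of a correspondence composed with its adjoint is used in \cite{Vi1,LNP} to construct projectors. Lemma~\ref{kunneth} is a homological form of constructions of Murre \cite{Mur} and Vial \cite{Vi2}. The idea of transferring nilpotence from $M$ to $X$ comes from \cite[Proposition 2.8]{LNP}. What is new here is the reduction to one subvariety with nonzero trace, in Lemma~\ref{positive} and Proposition~\ref{key}.

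\begin{notation*}
We work over $\C$. Chow groups $A_*$ and homology groups $H_*$ have rational coefficients. The subgroups $A_*^{\rm AJ}\subset A_*^{\rm hom}\subset A_*$ consist of the Abel--Jacobi trivial and the homologically trivial classes, and $h(M)$ is the Chow motive of $M$. Subvarieties are closed, reduced and irreducible. ``Very general'' means outside a countable union of proper closed subsets.
\end{notation*}

\section{Preliminaries}

\subsection{Correspondences}
For $Y,Z$ smooth, projective and equidimensional, put $\Corr_p(Y,Z)=A_{\dim Y+p}(Y\times Z)$. Such a correspondence raises the dimension of cycles by $p$ and the degree in homology by $2p$, and it preserves $A^{\rm hom}$ and $A^{\rm AJ}$. We write composition as a product, $1$ for the diagonal, and $\tp\Gamma$ for the transpose of $\Gamma$.

For a member $i:X\into M$ of the family we view $i_*$ and $i^*$ as correspondences. A class $\gamma\in A^d(M\times M)=\Corr_r(M,M)$ restricts to $i^*\gamma\, i_*$ on $X\times X$ \cite[\S16.1]{Ful}. The operator $i_*i^*$ is multiplication by $c_r(E)$, so it is the same for all members.

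\begin{definition}
Fix an integer $c$ with $1\le c\le d$. A closed subscheme of $M\times M$ of pure dimension $d$ is \emph{thin} if both of its projections to $M$ have dimension at most $d-c$. An element of $\Corr_0(X,X)$ is \emph{thin} if it is a linear combination of thin subvarieties of $X\times X$.
\end{definition}

\begin{lemma}\label{thin}
\begin{enumerate}
\item A thin correspondence acts as zero on $A_k(X)$ if $k<c$ or $k>d-c$.
\item If $\dim Z\le d-2c$, $\alpha\in\Corr_c(Z,X)$ and $\beta\in\Corr_{-c}(X,Z)$, then $\alpha\beta$ is thin.
\item Consider a flat family of purely $d$-dimensional closed subschemes of $M\times M$ over a connected base. If one member is thin, then all are.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $V\subset X\times X$ be thin. If $k<c$, a $k$-cycle on $X$ can be moved off $\pr_1(V)$. If $k>d-c$, then $\pr_2(V)$ carries no nonzero $k$-cycle.

(2) The cycles $\alpha$ and $\beta$ have dimension at most $d-c$. Hence so does the union $W\subset X$ of the projections of their supports, and $\alpha\beta$ is supported on $W\times W$.

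(3) Let $h_1,h_2$ be the two pull-backs to $M\times M$ of a hyperplane class of $M$. For a member $V$, we have $\dim\pr_\nu(V)\le d-c$ if and only if $\pr_\nu(V)$ misses the intersection of $d-c+1$ general hyperplanes. Since $h_1+h_2$ is ample, this is equivalent to
\[
\deg\bigl(h_\nu^{\,d-c+1}(h_1+h_2)^{c-1}\cdot[V]\bigr)=0 .
\]
This degree is constant in a flat family.
\end{proof}

\subsection{Nilpotence}
Finite-dimensionality is used only through the following result.

\begin{theorem}[{Kimura \cite[Proposition 7.5]{Kim}}]\label{nilp}
If $h(M)$ is finite-dimensional, every element of $\Corr_0(M,M)$ which acts as zero on $H_*(M)$ is nilpotent.
\end{theorem}

\subsection{Conjecture $B(M)$ and the coniveau filtration}
Let $h$ denote multiplication by a hyperplane class of $M$. Conjecture $B(M)$ says that for each $j<n$ the inverse of the isomorphism $h^{n-j}:H_{2n-j}(M)\to H_j(M)$ is induced by some $\Lambda_j\in\Corr_{n-j}(M,M)$.

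The step $N^mH_j(M)$ of the coniveau filtration is the sum of the spaces $f_*H_j(Y)$, where $Y$ is smooth projective of dimension $j-m$ and $f\in\Corr_0(Y,M)$. It vanishes if $2m>j$.

\begin{lemma}\label{kunneth}
Assume $B(M)$. Let $j<n$ be such that $H_j(M)=N^{[j/2]}H_j(M)$. Then the projection of $H_*(M)$ onto $H_j(M)$ is induced by some $p_j\in\Corr_0(M,M)$ such that $p_j$ and $\tp p_j$ kill $A_*^{\rm AJ}(M)$. If $j$ is even, they kill $A_*^{\rm hom}(M)$.
\end{lemma}

\begin{proof}
Write $j=2m+\epsilon$ with $\epsilon\in\{0,1\}$. There are a smooth projective $Y$ of dimension $m+\epsilon$, possibly disconnected, and $f\in\Corr_0(Y,M)$ mapping $H_j(Y)=H^\epsilon(Y)$ onto $H_j(M)$. Put $g=\Lambda_jf$. Then
\[
g_*\otimes f_*:H^\epsilon(Y)\otimes H^\epsilon(Y)\longrightarrow H_{2n-j}(M)\otimes H_j(M)
\]
is, up to a Tate twist, a surjection of polarisable Hodge structures. By semisimplicity, the K\"unneth component of the diagonal on the right lifts to a Hodge class on the left. This lift has degree $0$ or $2$, so by the Lefschetz $(1,1)$ theorem it is the class of some $D\in A^\epsilon(Y\times Y)$. Thus $p_j=fD\,\tp g$ induces the projection onto $H_j(M)$.

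Both $D$ and $\tp D$ raise dimension by $m$, so they take values in cycles of codimension at most $\epsilon$ on $Y$. The remaining claims follow from $A^0_{\rm hom}(Y)=0$ and $A^1_{\rm AJ}(Y)=0$.
\end{proof}

\section{The variable trace and polarisations}

\subsection{The variable trace}
The Lefschetz theorems give a decomposition
\[
H_d(X)=H_d^{\rm fix}(X)\oplus H_d^{\rm var}(X),\qquad H_d^{\rm fix}(X)=i^*H_{d+2r}(M),\quad H_d^{\rm var}(X)=\ker i_*,
\]
into sub-Hodge structures which are orthogonal for the intersection product. Let $\pi^{\rm var}$ be the projection onto the second summand. We use it only as a linear map and never need it to be algebraic.

\begin{definition}
The \emph{variable trace} of $\Gamma\in\Corr_0(X,X)$ is
\[
\tau(\Gamma)=\Tr\bigl(\pi^{\rm var}\circ\Gamma_*:H_d^{\rm var}(X)\to H_d^{\rm var}(X)\bigr).
\]
\end{definition}

The function $\tau$ is linear, and by definition
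\begin{equation}\label{eq:tau}
\tau(\Delta_X)=\dim H_d^{\rm var}(X),\qquad \tau(i^*\gamma\, i_*)=0\quad\text{for all }\gamma\in\Corr_r(M,M).
\end{equation}
The fixed and variable parts form local systems on $B$. Hence $\tau([V_t])$ is locally constant in any flat family of $d$-dimensional subschemes $V_t$ of the fibres of $\XX\times_B\XX\to B$.

\subsection{Polarisations and the modified niveau filtration}\label{sec:pol}
Let $Y$ be smooth projective with an ample class, and let $j\le\dim Y$. Hard Lefschetz and the intersection product give a pairing on $H_j(Y)$ for which the Lefschetz decomposition is orthogonal. Changing its sign on alternate summands gives the standard polarisation $Q_Y$. Let $C$ be the Weil operator. By the Hodge--Riemann relations, we can choose the overall sign of $Q_Y$ so that
\[
(u,v)=Q_Y(u,Cv)
\]
is a Euclidean inner product on $H_j(Y)\otimes\RR$. This choice of sign does not affect the filtration defined next.

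\begin{definition}[{\cite[Definitions 3.2 and 3.6]{LNP}}]
Let $j\le d$ and let $Z$ be smooth projective of dimension $j-2c$. Call $\alpha\in\Corr_c(Z,X)$ and $\beta\in\Corr_{-c}(X,Z)$ an \emph{adjoint pair} if
\[
Q_X(\alpha_*u,v)=Q_Z(u,\beta_*v)\qquad\text{for all }u\in H_{j-2c}(Z),\ v\in H_j(X).
\]
The space $\wh N^cH_j(X)$ is the sum of the images $\alpha_*H_{j-2c}(Z)$ over all $Z$ and all adjoint pairs. It is zero if $j<2c$.
\end{definition}

Correspondences commute with $C$, so an adjoint pair is also adjoint for the inner products. In particular
\begin{equation}\label{eq:square}
(\alpha_*\beta_*v,v)=\|\beta_*v\|^2,\qquad \ker\beta_*=\bigl(\alpha_*H_{j-2c}(Z)\bigr)^\perp .
\end{equation}

We polarise $X$ by a class $h$ coming from $H^2(M)$.\footnote{Nothing is lost by this. For $d\ge3$ all of $H^2(X)$ comes from $M$. For $d=2$ the space $\wh N^1H_2(X)$ is the span of the classes of curves, whatever the polarisation.} A variable class $v$ is then primitive, because $i_*(hv)=h\,i_*v=0$ and $i_*$ is injective on $H_{d-2}(X)$. So $Q_X(u,v)=\pm\, u\cdot v$ for all $u\in H_d(X)$, and $\pi^{\rm var}$ is the orthogonal projection for the inner product.

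\begin{lemma}\label{positive}
If $0\ne H_d^{\rm var}(X)\subset\wh N^cH_d(X)$, there is a thin subvariety $V\subset X\times X$ with $\tau([V])\ne0$.
\end{lemma}

\begin{proof}
As $H_d^{\rm var}(X)$ is not orthogonal to itself, there is an adjoint pair such that the image of $\alpha_*$ is not orthogonal to $H_d^{\rm var}(X)$. Let $(v_l)$ be an orthonormal basis of $H_d^{\rm var}(X)\otimes\RR$. By \eqref{eq:square},
\[
\tau(\alpha\beta)=\sum_l(\alpha_*\beta_*v_l,v_l)=\sum_l\|\beta_*v_l\|^2>0 .
\]
By Lemma~\ref{thin}(2), $\alpha\beta$ is a linear combination of thin subvarieties. One of them must have nonzero variable trace.
\end{proof}

\section{The main results}

We keep the set up of Section~\ref{sec:setup}. Both theorems rest on the next proposition, which holds for arbitrary $M$.

\begin{proposition}\label{key}
Assume that for very general $b\in B$ the product $X_b\times X_b$ contains a thin subvariety with nonzero variable trace. Then there is $\gamma\in\Corr_r(M,M)$ such that, for every member $i:X\into M$ of the family, $\Delta_X-i^*\gamma\,i_*$ is thin. In particular,
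\begin{equation}\label{eq:key}
i^*\gamma\,i_*=\id\quad\text{on }A_k(X)\qquad\text{if }k<c\text{ or }k>d-c .
\end{equation}
\end{proposition}

\begin{proof}
Write $P=\XX\times_B\XX$, let $\Delta_\XX\subset P$ be the relative diagonal, and let $q:P\to M\times M$ be the natural map.

\smallskip\noindent
\emph{Step 1. There is a class $\DD\in A^d(P)$ whose restriction $\DD_b$ to each fibre is thin and has $\tau(\DD_b)\ne0$.}

The relative Hilbert scheme of $P/B$ has countably many irreducible components, each projective over $B$. Choose $o\in B$ satisfying the hypothesis and lying outside the images of those components which do not surject onto $B$. Let $V\subset X_o\times X_o$ be a thin subvariety with $\tau([V])\ne0$, and let $T$ be a component through the point defined by $V$, with its reduced structure. Then $T\to B$ is surjective.

Let $g:\VV\to T$ be the universal family and $f:\VV\to P$ the projection, so that $g$ is flat and $f$ is proper. One fibre of $g$ is integral of dimension $d$, hence so is the general fibre. By flatness, $\VV$ is irreducible and all fibres $V_t$ have pure dimension $d$. Every $V_t$ is thin by Lemma~\ref{thin}(3), and $\tau([V_t])=\tau([V])$.

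Choose a subvariety $T'\subset T$ which is generically finite of degree $m>0$ over $B$, and put
\[
\DD=f_*g^*[T']\in A^d(P).
\]
For any $b\in B$, the refined Gysin pull-back of $[T']$ along $\{b\}\into B$ is a zero-cycle $\sum n_t[t]$ on the fibre $T_b$. Gysin pull-back commutes with proper push-forward and flat pull-back \cite[Theorem 6.2]{Ful}. Therefore $\sum n_t=m$ and $\DD_b=\sum n_t[V_t]$. So $\DD_b$ is thin and $\tau(\DD_b)=m\,\tau([V])\ne0$.

\smallskip\noindent
\emph{Step 2. We have $A^d(P)=\QQ\,[\Delta_\XX]+q^*A^d(M\times M)$.}

Since the $L_j$ are very ample, $H^0(M,E)\to E_x\oplus E_y$ is surjective whenever $x\ne y$. Hence
\[
P\setminus\Delta_\XX=\{(s,x,y)\mid s\in B,\ x\ne y,\ s(x)=s(y)=0\}
\]
is open in a vector bundle over $(M\times M)\setminus\Delta_M$. It follows that $A^d(M\times M)\to A^d(P\setminus\Delta_\XX)$ is surjective \cite[Propositions 1.8 and 1.9]{Ful}. Likewise $\Delta_\XX\cong\XX$ is open in a vector bundle over $M$, so it is irreducible. It has codimension $d$ in $P$, and the claim follows from the localization sequence.

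\smallskip\noindent
\emph{Step 3. Conclusion.}

By Step 2, $\DD=\lambda[\Delta_\XX]+q^*\gamma'$ with $\lambda\in\QQ$ and $\gamma'\in\Corr_r(M,M)$. For every $X=X_b$ this gives
\[
\DD_b=\lambda\,\Delta_X+i^*\gamma'\,i_*\qquad\text{in }\Corr_0(X,X).
\]
By \eqref{eq:tau}, $\lambda\dim H_d^{\rm var}(X)=\tau(\DD_b)\ne0$. So $\lambda\ne0$, and we take $\gamma=-\gamma'/\lambda$. Formula \eqref{eq:key} follows from Lemma~\ref{thin}(1).
\end{proof}

\begin{theorem}[{cf.\ \cite[Theorem 5.6]{LNP}}]\label{main}
Let $c\ge1$, and assume that $0\ne H_d^{\rm var}(X_b)\subset\wh N^cH_d(X_b)$ for very general $b\in B$. Let $i:X\into M$ be any member of the family, and let $k<c$ or $k>d-c$.
\begin{enumerate}
\item The map $i_*:A_k(X)\to A_k(M)$ is injective and $i^*:A_{k+r}(M)\to A_k(X)$ is surjective. The same is true for $A^{\rm hom}$ and for $A^{\rm AJ}$.
\item Assume also that $B(M)$ holds and that $h(M)$ is finite-dimensional.
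\begin{enumerate}
\item If $H_j(M)=N^{[j/2]}H_j(M)$ for all $j\le d$, then $A_k^{\rm AJ}(X)=0$.
\item If $H_j(M)=N^{[(j+1)/2]}H_j(M)$ for all $j\le d$, then $A_k^{\rm hom}(X)=0$.
\end{enumerate}
\end{enumerate}
\end{theorem}

\begin{proof}
(1) The hypothesis forces $2c\le d$. By Lemma~\ref{positive} and Proposition~\ref{key}, we have $z=i^*(\gamma\,i_*z)$ for all $z\in A_k(X)$. This gives all the assertions, since $\gamma\,i_*$ preserves $A^{\rm hom}$ and $A^{\rm AJ}$.

(2) Write $A^\circ$ for $A^{\rm AJ}$ in case (a) and for $A^{\rm hom}$ in case (b). Take $p_0,\dots,p_d$ as in Lemma~\ref{kunneth}. In case (b) we have $H_j(M)=0$ for odd $j\le d$, and for these $j$ we take $p_j=0$. Put $\sigma=1-\sum_{j\le d}p_j$. Then $\sigma$ and $\tp\sigma$ act as the identity on $A_*^\circ(M)$.

In homology, $\tp\sigma$ kills the degrees $\ge 2n-d=d+2r$. The operator $i_*i^*$ sends the other degrees to degrees $<d$, and these are killed by $\sigma$. So
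\[
\Phi=\sigma\,i_*i^*\,\tp\sigma\,\gamma\in\Corr_0(M,M)
\]
acts as zero on $H_*(M)$, and is nilpotent by Theorem~\ref{nilp}. On the other hand, for $z\in A_k^\circ(X)$ we have
\[
\Phi(i_*z)=i_*(i^*\gamma\,i_*z)=i_*z .
\]
Hence $i_*z=0$, and $z=0$ by (1).
\end{proof}

\begin{remark}
By (1), $i_*$ identifies $A_k(X)$ with the subgroup $c_r(E)\cdot A_{k+r}(M)$ of $A_k(M)$. In the given range, all smooth members therefore have the same Chow groups.
\end{remark}

Formula \eqref{eq:key} also yields the other main theorem of \cite{LNP}. Nilpotence is used here much as in \cite{Lat}.

\begin{theorem}[{\cite[Theorem 5.2]{LNP}}]\label{niveau}
Assume that $B(M)$ holds and that $h(M)$ is finite-dimensional. Let $c\ge1$ and $0\le e<d$. Assume that for very general $b\in B$ we have $H_d^{\rm var}(X_b)\ne0$ and
\[
H_j(X_b)=\wh N^cH_j(X_b)\qquad\text{for }e<j\le d .
\]
Then for every member $X$ and every $k<\min\{d-e,c\}$, the group $A_k(X)$ is supported on a closed subset of dimension at most $e$.
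\end{theorem}

\begin{proof}
By Lemma~\ref{positive} and Proposition~\ref{key}, there is a $\gamma$ satisfying \eqref{eq:key}. Fix a member $X_o$ satisfying the hypothesis.

For $e<j\le d$, choose finitely many adjoint pairs whose images span $H_j(X_o)$. By \eqref{eq:square}, the thin correspondence $\sum\alpha\beta$ is invertible on $H_j(X_o)$. By Cayley--Hamilton, some polynomial $\theta_j$ in it, with constant term $1$, kills $H_j(X_o)$. The product $\theta$ of all the $\theta_j$ and $\tp\theta_j$ kills $H_j(X_o)$ for $e<j<2d-e$. It acts as the identity on $A_k(X_o)$ by Lemma~\ref{thin}(1).

Next, $\sigma=\prod_{j\le e}(1-h^{n-j}\Lambda_j)$ kills $H_j(M)$ for $j\le e$, so $\tp\sigma$ kills $H_j(M)$ for $j\ge2n-e$. Expanding the product gives $\sigma=1-h^{n-e}\rho$ for some correspondence $\rho$. Since $k+r<n-e$, the transpose $\tp\sigma=1-\tp\rho\,h^{n-e}$ acts as the identity on $A_{k+r}(M)$.

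It follows that
\[
\Phi=\sigma\,(i_o)_*\,\theta\,i_o^*\,\tp\sigma\,\gamma
\]
acts as zero on $H_*(M)$, and so is nilpotent. As $(i_o)_*i_o^*=i_*i^*$, it acts on $A_k(M)$ as $(\sigma i_*)(i^*\gamma)$. Hence $(i^*\gamma)(\sigma i_*)$ is nilpotent on $A_k(X)$. By \eqref{eq:key}, this last operator equals $\id-\,i^*\gamma\,h^{n-e}\rho\,i_*$. So $i^*\gamma\,h^{n-e}\rho\,i_*$ is bijective on $A_k(X)$.

Let $\iota:Y\into M$ be a smooth linear section of dimension $e$, so that $h^{n-e}=\iota_*\iota^*$. Then $i^*\gamma\,\iota_*$ maps $A_k(Y)$ onto $A_k(X)$. This correspondence is an $e$-dimensional cycle on $Y\times X$, and the image of its support in $X$ is the required subset.
\end{proof}

\section{An example}

The following example shows why finite-dimensionality is still assumed in Theorem~\ref{main}(2). Let $S$ be a surface with $p_g=q=0$, and let $L$ be a very ample line bundle on $S$ with $L^2\ge2$. Take $M=S\times\PP^1$ and $E=L\boxtimes\mathcal O(1)$. The general member $X$ is the blow-up of $S$ in the $L^2$ base points of a pencil, so $\dim H_2^{\rm var}(X)=L^2-1>0$.

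All the homology of $M$ and of $X$ is algebraic. Hence every hypothesis of Theorem~\ref{main}(2b) other than finite-dimensionality holds, with $c=1$. The conclusion for $k=0$ is $A_0^{\rm hom}(S)=0$. Without finite-dimensionality, part (2) would thus contain Bloch's conjecture for $S$, a proof of which has been announced only recently \cite{OAI}.

\end{document}
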